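\documentclass[11pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\DeclareMathOperator\E{E}
\DeclareMathOperator\G{G}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\newcommand\m{\mathfrak m}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}

\title[A short proof of the relative local-global principle]
{A short proof of the local-global principle for congruence subgroups of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short self-contained proof of the relative local-global principle of H.~Apte and
A.~Stepanov. Let $\G$ be a Chevalley--Demazure group scheme whose root system has no components
of type $A_1$, let $\E$ be its elementary subgroup, and let $I$ be an ideal of a commutative ring~$R$.

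\begin{thm*}
An element $g\in\G(R[X],XR[X])$ lies in $\E(R[X],IR[X])$ as soon as its image over $R_\m[X]$
lies in $\E(R_\m[X],IR_\m[X])$ for all maximal ideals $\m$ of $R$.
\end{thm*}

We adjoin all positive rational powers of a variable. Over the resulting ring the whole commutator
calculus behind the theorem reduces to the fact that any one root can be left out of a set of
generators. The argument is the same for all root systems and puts no condition on residue fields.
\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this article is to derive the relative local-global principle (LGP) for Chevalley
groups directly from the Chevalley commutator formula.

The LGP goes back to Quillen's patching theorem~\cite{Quillen} and to its $K_1$-analogue for
$\SL_n$, due to Suslin~\cite{Suslin}. In the absolute case $I=R$ it was carried over to Chevalley
groups, under some restrictions, by Abe~\cite{Abe}, and to isotropic reductive groups by Petrov and
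Stavrova~\cite{PS}. The relative case was treated by Apte, Chattopadhyay and Rao~\cite{ACR} for
classical groups. Apte and Stepanov~\cite[Theorem~7.1]{AS} proved it for Chevalley groups of rank at
least~$2$, assuming in types $C_2$ and $G_2$ that $\mathbb F_2$ is not a residue field of $R$.
Their proof uses the standard commutator formulas, a theorem on generators of the relative
elementary group~\cite{Vaserstein}, a relative splitting principle, a chain of inclusions between
mixed commutator subgroups, and separate computations in type~$C_l$.

We know of two lighter routes. Stepanov~\cite{StepCalc} simplified the proof and removed the
assumption on residue fields, so the generality of our statement is not new. He computes in the
subgroup generated by two opposite unipotent radicals taken over two ideals, and combines the result
with the splitting principle.\footnote{The text of~\cite{StepCalc} was not available to us. We
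describe it following its author's accounts in~\cite{StepAnn,StepUniloc}.}
Alternatively, one can first prove the absolute LGP and then transfer it through the ring
$R\oplus I$, in the manner of Stein~\cite{Stein}. For classical groups this is done by Basu, Khanna
and Rao~\cite{BKR}.

In each of these proofs the main work goes into the dilation principle (Theorem~\ref{RelDilation}).
The obstacle is that the group $\E(tA)$, generated by the root elements with parameters divisible
by a variable $t$, need not be normal in $\E(A)$. Conjugation loses powers of $t$, and one has to
control this loss together with the level~$I$. We replace $tA$ by the ideal $J$ generated by all
$t^q$ with rational $q>0$, and then nothing is lost. For any root $\alpha$ the group $\E(J)$ is
generated without using $\alpha$, so the action of $x_{-\alpha}(b)$ on it can be read off the
commutator formula. This shows at once that $\E(J)$ and $\E(J,IJ)$ are normal in $\E(A)$ and that
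the relative elementary group of level $I$ acts trivially on their quotient (Lemma~\ref{normal}).
It remains only to clear denominators and to patch.

Thus we need no theorem on generators of relative groups, no splitting principle, no standard
commutator formulas, no parabolic subgroups, no estimates of exponents, and no distinction between
root systems or root lengths. Neither the absolute LGP nor the normality of $\E$ in $\G$ is assumed.
The facts about $\G$ that we take for granted are listed in section~\ref{notation}.

Several ideas are borrowed. Rewriting a root element in terms of other roots before conjugating it
is classical, and so is the substitution $t\mapsto t^n$, see \cite{Suslin,Vaserstein,PS} and
\cite[Lemmas~4.2, 5.4]{AS}. Lemma~\ref{normal} may be regarded as a limit form of
\cite[Corollary~6.1]{AS} and of the Tits--Vaserstein inclusion $\E(A,t^3A)\le\E(tA)$, though its
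proof uses neither. The closest precedent for passing to a limit is root elimination in the
Steinberg pro-groups of Voronetsky~\cite{VorK2} and Lavrenov--Sinchuk--Voronetsky~\cite{LSV}; see
also the power idempotent algebras in~\cite[\S5]{VorK1}. Zero divisors are handled as
in~\cite{Suslin}, and the patching argument is Quillen's. What we contribute is the organization of
the proof: the limit is taken in an ordinary ring, one root string serves for all types, and the
relative case comes from the kernel of an action.

\section{Notation and preliminaries}\label{notation}

Rings are commutative and unital. For a multiplicative subset $S$ of a ring, $\lambda_S$ stands for
the localization homomorphism and for all the maps it induces. In a group we write $x^y=y^{-1}xy$
and $[x,y]=x^{-1}x^y$.

Throughout, $\Phi$ is a reduced root system without components of type $A_1$, for instance an
irreducible system $\Phi\ne A_1$. We fix a Chevalley--Demazure group scheme $\G$ of type $\Phi$, with
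any weight lattice, and a closed embedding of $\G$ into some $\GL_r$ over $\Z$. So the elements of
$\G(A)$ are matrices, and ring homomorphisms act on them entrywise.

The root elements $x_\alpha(a)\in\G(A)$, where $\alpha\in\Phi$ and $a\in A$, are natural in $A$ and
satisfy $x_\alpha(a)x_\alpha(b)=x_\alpha(a+b)$. For $\beta\ne\pm\gamma$ they obey the Chevalley
commutator formula
\begin{equation}\label{Chevalley}
[x_\beta(a),x_\gamma(b)]=
\prod_{\substack{i,j>0\\ i\beta+j\gamma\in\Phi}}x_{i\beta+j\gamma}(C_{\beta\gamma ij}\,a^ib^j),
\qquad C_{\beta\gamma ij}\in\Z,
\end{equation}
with the factors ordered by increasing $i+j$. Here $C_{\beta\gamma1j}=\pm\binom{k+j}{j}$, where $k$
is the largest integer such that $\beta-k\gamma\in\Phi$. In particular,
\begin{equation}\label{unit}
C_{\beta\gamma1j}=\pm1\quad\text{if }\beta-\gamma\notin\Phi\text{ and }\beta+j\gamma\in\Phi.
\end{equation}
See \cite[\S4.3 and Theorem~5.2.2]{Carter} and \cite[\S3]{Steinberg}. These books work over fields,
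but the formula over $\Q(a,b)$ is an identity over $\Z[a,b]$ and hence holds over every ring.

Let $J$ and $K$ be ideals of $A$. The kernel of $\G(A)\to\G(A/J)$ is denoted by $\G(A,J)$, and the
subgroup generated by all $x_\alpha(J)$ by $\E(J)$. We write $\E(J,KJ)$ for the normal closure of
$\E(KJ)$ in $\E(J)$. For $J=A$ these are the elementary group $\E(A)$ and the relative elementary
group $\E(A,K)$. If $I$ is an ideal of $R$, then an $R$-algebra homomorphism $A\to A'$ clearly maps
$\E(A,IA)$ into $\E(A',IA')$.

Additivity of $x_\alpha$ and formula~\eqref{Chevalley} give
\begin{equation}\label{conj}
x_\delta(a)^{x_{-\alpha}(b)}\in x_\delta(a)\E(abA)
\qquad\text{for all roots }\delta\ne\alpha\text{ and all }a,b\in A.
\end{equation}

\section{Commutator calculus}\label{CommCalc}

For a ring $B$ let $B[t^{1/\infty}]=\bigcup_{n\ge1}B[t^{1/n}]$ be the ring of finite formal sums
$\sum b_qt^q$ with $b_q\in B$ and rational $q\ge0$. In such a ring $J$ will always denote the ideal
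of sums with $b_0=0$. In this section $A=B[t^{1/\infty}]$, $K$ is an arbitrary ideal of $A$, and
$$N=\E(J,KJ).$$
The following lemma contains all the group theory that we need.

\begin{lemma}\label{normal}
The subgroups $\E(J)$ and $N$ are normal in $\E(A)$, and $[\E(A,K),\E(J)]\le N$.
\end{lemma}

Formula~\eqref{conj} says nothing about $\delta=\alpha$, so we first show that this root can be
dispensed with.

\begin{lemma}\label{omit}
Fix $\alpha\in\Phi$. Then $\E(J)$ is generated by the subgroups $x_\delta(J)$ with
$\delta\ne\alpha$, and $N$ is the normal closure in $\E(J)$ of the subgroups $x_\delta(KJ)$ with
$\delta\ne\alpha$.
\end{lemma}

\begin{proof}
The component of $\alpha$ is not of type $A_1$, so some root $\gamma\ne\pm\alpha$ makes an acute
angle with $\alpha$. Then $\alpha-\gamma$ is a root. Take the largest $p\ge1$ such that
$\beta=\alpha-p\gamma$ is a root. The roots $\beta$ and $\gamma$ are linearly independent, both
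differ from $\alpha$, and $\beta-\gamma\notin\Phi$. By~\eqref{Chevalley} and~\eqref{unit}, for
$a\in A$ and rational $q>0$ we have
$$
\bigl[x_\beta(at^{q/2}),\,x_\gamma(t^{q/(2p)})\bigr]=y\cdot x_\alpha(\pm at^q)\cdot z,
$$
where $y$ and $z$ are products of elements $x_\delta(c)$ with $\delta\ne\alpha$ and $c\in aJ$.

Hence $x_\alpha(at^q)$ lies in the group generated by the $x_\delta(J)$, $\delta\ne\alpha$. If
$a\in K$, then $y$, $z$ and the commutator lie in the normal closure from the statement, and
therefore so does $x_\alpha(at^q)$. Finally, the elements $at^q$ with $a\in A$ generate $J$
additively, and those with $a\in K$ generate $KJ$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{normal}$]
Let $y=x_{-\alpha}(b)$, where $\alpha\in\Phi$ and $b\in A$. We apply~\eqref{conj} to the generators
$x_\delta(a)$, $\delta\ne\alpha$, provided by Lemma~\ref{omit}. Taking $a\in J$ we get
$\E(J)^y\le\E(J)$. Taking $a\in KJ$ and $e\in\E(J)$ we get
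$(x_\delta(a)^e)^y=(x_\delta(a)^y)^{e^y}\in N$, so $N^y\le N$. Every element of $\E(A)$ is a product
of such elements $y$. Thus both subgroups are normal, and $\E(A)$ acts on $\E(J)/N$ by conjugation.

If $b\in K$ and $a\in J$, then $\E(abA)\le N$. So in this case \eqref{conj} shows that $y$ fixes a
set of generators of $\E(J)/N$. The kernel of the action is therefore a normal subgroup of $\E(A)$
containing $\E(K)$. Hence it contains $\E(A,K)$.
\end{proof}

\section{Relative dilation principle}\label{dilation}

From here on $I$ is an ideal of a ring $R$, and $B=R[X,Y]$. We apply Lemma~\ref{normal} to
$A=B[t^{1/\infty}]$ and $K=IA$, so that $N=\E(J,IJ)$.

\begin{cor}\label{difference}
If $g\in\E(R[X],IR[X])$, then $g(X)^{-1}g(X+tY)\in\E(J,IJ)$.
\end{cor}

\begin{proof}
Denote the substitution $X\mapsto X+tY$ by a prime. We claim that the homomorphisms $g\mapsto gN$ and
$g\mapsto g'N$ from $\E(R[X],IR[X])$ to $\E(A)/N$ coincide. It is enough to compare them on a
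generator $g=x_\alpha(v)^e$, where $v\in IR[X]$ and $e\in\E(R[X])$.

We have $v'-v\in IJ$, so $x_\alpha(v')\equiv x_\alpha(v)$ modulo $N$. Likewise
$x_\beta(w')\equiv x_\beta(w)$ modulo the normal subgroup $\E(J)$ for all $\beta\in\Phi$ and
$w\in R[X]$, so $e'=ez$ with $z\in\E(J)$. By Lemma~\ref{normal} the elements $z$ and
$g\in\E(A,IA)$ commute modulo $N$. Therefore
\[
g'=x_\alpha(v')^{ez}\equiv g^z\equiv g\pmod N.\qedhere
\]
\end{proof}

An element of $\E(J,IJ)$ is a word in root elements whose parameters have no constant terms, and
rescaling the variable clears the denominators of such parameters. This gives the dilation
principle. We state it in the form suited to patching; the usual form results on setting $X=0$.

\begin{thm}[Relative Dilation Principle]\label{RelDilation}
Let $S$ be a multiplicative subset of $R$, and let $g\in\G(R[X])$ satisfy
$\lambda_S(g)\in\E(S^{-1}R[X],IS^{-1}R[X])$. Then $g(X)^{-1}g(X+sY)\in\E(B,IB)$ for some $s\in S$.
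\end{thm}

\begin{proof}
Put $h(t)=g(X)^{-1}g(X+tY)\in\G(B[t])$ and note that $h(0)=1$. Corollary~\ref{difference}, applied
over $S^{-1}R$, expresses $\lambda_S(h(t))$ as a finite product
$$
\lambda_S(h(t))=\prod_jx_{\alpha_j}(v_j)^{e_j},\qquad e_j=\prod_ix_{\alpha_{ij}}(w_{ij}).
$$
Here $v_j,w_{ij}\in(S^{-1}B)[t^{1/\infty}]$ have zero constant terms, and the coefficients of the
$v_j$ lie in $S^{-1}(IB)$. Choose $n$ so that all $v_j$ and $w_{ij}$ are polynomials in $u=t^{1/n}$.
Then the above is a matrix identity over the polynomial ring $(S^{-1}B)[u]$, with $t=u^n$.

Write the coefficients of all these polynomials over a common denominator $c\in S$, taking the
numerators for the $v_j$ in $IB$. Then $v_j(cu)$ has a preimage in $uIB[u]$, and $w_{ij}(cu)$ has a
preimage in $uB[u]$. The same product, formed with these preimages, is an element
$f(u)\in\E(B[u],IB[u])$ such that
$$
f(0)=1\qquad\text{and}\qquad\lambda_S(f(u))=\lambda_S(h(c^nu^n)).
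$$
So the entries of the matrix $f(u)-h(c^nu^n)$ are polynomials in $u$ without constant terms, and
their finitely many coefficients are annihilated by some $d\in S$. Consequently they vanish at
$u=d$. For $s=(cd)^n$ we obtain $h(s)=f(d)\in\E(B,IB)$.
\end{proof}

\section{Relative local-global principle}

Following Quillen~\cite{Quillen}, we finish by observing that the admissible dilation factors form an
ideal. We write $\lambda_\m$ for $\lambda_{R\setminus\m}$.

\begin{thm}\label{LG}
Let $R$ be a commutative ring, $I$ an ideal of $R$, and $g\in\G(R[X],XR[X])$. If
$\lambda_\m(g)\in\E(R_\m[X],IR_\m[X])$ for all maximal ideals $\m$ of $R$, then
$g\in\E(R[X],IR[X])$.
\end{thm}

\begin{proof}
For $s\in R$ put $h_s(X,Y)=g(X)^{-1}g(X+sY)$, and let $Q=\{s\in R\mid h_s\in\E(B,IB)\}$. For all
$r,s\in R$ we have
$$
h_0=1,\qquad h_{rs}(X,Y)=h_s(X,rY),\qquad h_{r+s}(X,Y)=h_r(X,Y)\,h_s(X+rY,Y).
$$
Since $R$-algebra endomorphisms of $B$ preserve $\E(B,IB)$, the set $Q$ is an ideal of $R$. By
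Theorem~\ref{RelDilation} with $S=R\setminus\m$, it is contained in no maximal ideal $\m$. Hence
$1\in Q$, that is, $g(X)^{-1}g(X+Y)\in\E(B,IB)$. Apply the $R$-algebra homomorphism $B\to R[X]$ given
by $X\mapsto0$, $Y\mapsto X$. As $g(0)=1$, we get $g\in\E(R[X],IR[X])$.
\end{proof}

\end{document}
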